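# Semisimplicity of the q-Brauer algebra via the full twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Rui–Si–Song criterion for semisimplicity of Wenzl's $q$-Brauer algebra over an arbitrary field. It uses only the defining relations and textbook facts about Hecke algebras of type $A$. The main step expresses the action of the extra generator on certain induced Hecke modules through the full twist. The exceptional parameters are then read off from the eigenvalues of the full twist.

## 1. Introduction

Let $\Bbbk$ be a field and let $q,z\in\Bbbk^\times$ satisfy $q^2\neq1$ and $z^2\neq1$. Put
$$\xi=q-q^{-1},\qquad \delta=(z-z^{-1})/\xi\neq0.$$
Let $e$ be the quantum characteristic of $q^2$, which here is its multiplicative order (possibly $\infty$).

The Hecke algebra $H_n$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i-q)(T_i+q^{-1})=0$. Thus $T_i-T_i^{-1}=\xi$. For $n\ge2$, the *$q$-Brauer algebra* $B_n$ of [W1] has one more generator $E$ and the further relations

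- **(R1)** $E^2=\delta E$;
- **(R2)** $T_1E=ET_1=qE$;
- **(R3)** $ET_2E=zE$;
- **(R4)** $T_iE=ET_i$ for $i\ge3$;
- **(R5)** $UF=F=FU$, where $U=T_2T_3T_1^{-1}T_2^{-1}$ and $F=EUE$.

Throughout, relations and terms involving a $T_i$ with $i\ge n$ are omitted. We set $F=0$ for $n\le3$, and $B_0=B_1=\Bbbk$. Setting $E=0$ shows that $H_n$ is both a subalgebra of $B_n$ and the quotient $B_n/B_nEB_n$.

**Theorem** (Rui–Si–Song [RSS]). *For $n\ge2$ the following are equivalent.*

1. *$B_n$ is semisimple.*
2. *$B_n$ is split semisimple.*
3. *$e>n$, and $z^2\neq q^{2a}$ for every integer*
$$a\in\{i: 4-2n\le i\le n-2\}\setminus\{i: 4-2n<i\le 3-n,\ i\text{ odd}\}.$$

### Earlier work

Wenzl [W1] constructed a basis of $B_n$ and a Markov trace, and gave a sufficient condition for semisimplicity. Nguyen [N1, N2] proved that $B_n$ is cellular and settled the case $n=3$. The corresponding criterion for Brauer algebras is due to Rui [R] and Rui–Si [RS], building on Doran–Wales–Hanlon [DWH].

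We know of two proofs of the theorem.

* The original proof [RSS] starts from the cellular basis. It establishes a branching rule for cell modules, constructs Jucys–Murphy elements and a basis on which they act triangularly, and analyses a Gram matrix by comparison with the classical Brauer algebra.
* Goodman and Wenzl [GW] recently gave a more conceptual proof, which also covers Brauer and BMW algebras. They verify a list of axioms for a twisted tower of $q$-Brauer algebras and play the Jones basic construction against the cellular structure. Their proof needs cellularity, the Markov trace, and Wenzl's formula for its weights [W1, W2].

### What is new

Our contribution is the proof. It needs no basis of $B_n$, and no cellular structure, branching rule, Jucys–Murphy elements or trace for $B_n$. It works directly over $\Bbbk$ and quotes no result about Brauer or $q$-Brauer algebras. Everything quoted about Hecke algebras is listed in Section 2.

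The main step is formula (3) below. It both constructs the modules that govern semisimplicity and shows when they are simple. The rest is an induction on $n$, in which the branching rule is replaced by one inclusion, Lemma 5(c).

The plan of reducing to these modules follows [DWH, R, CMPX] and is also that of [RSS]. The trace identity behind Lemma 2 is the duality that underlies Kálmán's full twist theorem [K]; see [GHMN, S] for categorical versions. Lemmas 4 and 5(a),(b) have counterparts in [W1] and [RSS], and Lemma 6 is a variant of the combinatorics in [R, RS]. All of them are proved here.

## 2. Standard facts on Hecke algebras

Fix $n\ge2$ and write $H=H_n$ and $B=B_n$. Modules are left modules. Let $K\cong H_2\otimes H_{n-2}$ be the subalgebra of $H$ generated by the $T_i$ with $i\ne2$. It corresponds to the subgroup $W'=\mathfrak S_2\times\mathfrak S_{n-2}$ of $\mathfrak S_n$. By (R2) and (R4), **$E$ commutes with $K$**.

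The box $(i,j)$ of a Young diagram has content $j-i$. We write $c(\lambda)$ and $c(\lambda/\mu)$ for the sum of the contents of the boxes. A *strip* is a skew diagram $\lambda/\mu$, with $|\lambda|=n$ and $|\mu|=n-2$, whose two boxes lie in different columns. The bracket $[x=y]$ is $1$ if $x=y$ and $0$ otherwise.

For the following facts see [M, Chapters 1 and 3] and [GP, Chapters 2 and 8–10]. The $T_i$ and $q$ of [M] are our $qT_i$ and $q^2$.

**(H1)** $H$ has a basis $\{T_w:w\in\mathfrak S_n\}$, and $T_xT_y=T_{xy}$ when lengths add. The coefficient $\tau(h)$ of the identity in $h$ satisfies $\tau(T_xT_y)=[xy=1]$. We have $H=\bigoplus_{d\in D}T_dK$, where $D$ consists of the shortest elements of the cosets $wW'$. If $w$ is shortest in $W'wW'$, then $KT_wK$ is the span of the $T_x$ with $x\in W'wW'$.

**(H2)** $H$ is semisimple if and only if $e>n$. It is then split, with simple modules $S^\lambda$ indexed by the partitions $\lambda$ of $n$.

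**(H3)** Let $w_0$ be the longest element of $\mathfrak S_n$. The *full twist* $\Theta=T_{w_0}^2$ is central in $H$. If $e>n$, it acts on $S^\lambda$ as $q^{2c(\lambda)}$.

**(H4)** (Pieri's rule.) Let $e>n$ and $|\mu|=n-2$. Let $V_\mu=S^{(2)}\otimes S^\mu$; these are the simple $K$-modules on which $T_1$ acts as $q$. Then
$$\Delta(\mu):=H\otimes_KV_\mu\ \cong\bigoplus_{\lambda:\ \lambda/\mu\text{ is a strip}}S^\lambda .$$

The last two facts follow from Young's seminormal form, which is valid over any field with $e>n$.

The shortest representatives of the double cosets $W'wW'$ are $1$, $s_2$ and $u=s_2s_1s_3s_2$, where $s_i=(i,i+1)$. Using $T_i-T_i^{-1}=\xi$, we expand $U$ in two ways:
$$
\begin{aligned}
U&=T_u-\xi\,T_3T_2T_3-\xi\,T_2T_3T_1^{-1}\\
&=T_u^{-1}+\xi\,T_1^{-1}T_2^{-1}T_1^{-1}+\xi\,T_3T_1^{-1}T_2^{-1}.
\end{aligned}\tag{1}
$$
The first line and (H1) give
$$H=K+KT_2K+KUK.\tag{2}$$

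## 3. The modules $\Delta(\mu)$

We use the following observation three times.

**Lemma 1.** *Let $E$ be an element of an algebra, and let $M$ be a semisimple module generated by $EM$. Then $E$ kills no nonzero submodule of $M$.*

*Proof.* Suppose $M=N\oplus N'$ with $EN=0$. Then $EM\subseteq N'$, so $N'=M$. ∎

Let $\pi:H\to K$ be the linear map that fixes $T_w$ for $w\in W'$ and kills the other $T_w$. By (H1), it is a $K$-bimodule map, and $\pi(h)$ is determined by the equations
$$\tau(\pi(h)k)=\tau(hk)\qquad(k\in K).$$
Let $\Theta_K$ be the full twist of $K$, that is, the product of those of $H_2$ and $H_{n-2}$. Define
$$\boxed{\ \Phi(h)=\xi^{-1}\Big(z\,\Theta_K^{-1}\,\pi(\Theta h)-z^{-1}\pi(h)\Big).\ }\tag{3}$$
Since $\Theta$ is central in $H$ and $\Theta_K$ is central in $K$, this is a $K$-bimodule map $H\to K$.

**Lemma 2.** *We have $\Phi(1)=\delta$, $\Phi(T_2)=z$ and $\Phi(U)=0$.*

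*Proof.* For every $w\in\mathfrak S_n$ we have $T_{w_0}T_w^{-1}=T_{w_0w^{-1}}$, so
$$\tau(\Theta T_w^{-1})=[w=1].$$
In the same way, $\tau(\Theta_KT_x^{-1})=[x=1]$ for $x\in W'$. These $T_x^{-1}$ form a basis of $K$, so $\pi(\Theta)=\Theta_K$. Hence $\Phi(1)=\delta$.

For $w\in\{s_2,u\}$ and $x\in W'$ we have
$$\tau(\Theta T_w^{-1}T_x^{-1})=\tau(\Theta T_{xw}^{-1})=0.$$
Thus $\pi(\Theta T_2^{-1})=\pi(\Theta T_u^{-1})=0$. Also $\pi(T_2)=\pi(T_u)=0$ by definition.

From $T_2=T_2^{-1}+\xi$ we get $\pi(\Theta T_2)=\xi\Theta_K$, so $\Phi(T_2)=z$. The first line of (1) gives $\pi(U)=0$, and the second gives $\pi(\Theta U)=0$. ∎

**Proposition 3.** *Let $e>n$ and $|\mu|=n-2$. The rule*
$$E(h\otimes v)=1\otimes\Phi(h)v$$
*makes $\Delta(\mu)$ a $B$-module. If $z^2=q^{2-2c(\lambda/\mu)}$ for some strip $\lambda/\mu$, this module is not semisimple. Otherwise it is simple.*

*Proof.* Write $V=1\otimes V_\mu$. Since $\Phi$ is a bimodule map, the operator $E$ is well defined and commutes with $K$. Its image lies in $V$, where $T_1$ acts as $q$. This gives (R2) and (R4). By Lemma 2,
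$$Ev=\delta v,\qquad ET_2v=zv,\qquad EUv=0\qquad(v\in V).\tag{4}$$
This gives (R1), (R3) and $F=0$, hence (R5). So $\Delta(\mu)$ is a $B$-module, generated by $E\Delta(\mu)=V$.

Let $P:\Delta(\mu)\to V$ be the projection $h\otimes v\mapsto1\otimes\pi(h)v$. We claim that $P$ vanishes on no nonzero $H$-submodule. For $d,d'\in D$ and $x\in W'$,
$$\tau(T_{d^{-1}}T_{d'}T_x)=\tau(T_{d^{-1}}T_{d'x})=[d=d']\,[x=1].$$
So $\pi(T_{d^{-1}}T_{d'})=[d=d']$. For $m=\sum_{d\in D}T_d\otimes v_d$ this gives $P(T_{d^{-1}}m)=1\otimes v_d$, which proves the claim.

By (H3), $\Theta$ acts on $S^\lambda$ as $q^{2c(\lambda)}$, and $\Theta_K$ acts on $V$ as $q^{2+2c(\mu)}$. Therefore (3) gives
$$Em=\frac{zq^{2c(\lambda/\mu)-2}-z^{-1}}{\xi}\,P(m)\qquad\text{for }m\in S^\lambda\subseteq\Delta(\mu).$$
By the claim, $E$ kills $S^\lambda$ if and only if $z^2=q^{2-2c(\lambda/\mu)}$.

If this happens for some strip, then $S^\lambda$ is a nonzero $B$-submodule killed by $E$. By Lemma 1, $\Delta(\mu)$ is not semisimple.

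If it happens for no strip, let $N\neq0$ be a $B$-submodule. It contains some $S^\lambda$, so $0\ne EN\subseteq N\cap V$. Since $V$ is simple over $K$, we get $N\supseteq V$, and so $N=\Delta(\mu)$. ∎

## 4. Consequences of the relations

The braid relations give $XT_i=T_{i+1}X$ for $a\le i<b$, where $X$ is either $T_aT_{a+1}\cdots T_b$ or $T_a^{-1}T_{a+1}^{-1}\cdots T_b^{-1}$. In particular, $UT_1=T_3U$.

Put $U'=T_4T_5T_3^{-1}T_4^{-1}$. Then
$$UU'=(T_2T_3T_4T_5)(T_1^{-1}T_2^{-1}T_3^{-1}T_4^{-1}).$$
So $UU'T_i=T_{i+2}UU'$ for $i=1,2,3$, and hence
$$UU'U=U'UU'.\tag{5}$$

**Lemma 4.** *For $n\ge4$ we have $T_iF=FT_i=qF$ for $i=1,3$, and*
$$(T_3-T_1)T_2^{\pm1}F=0=FT_2^{\pm1}(T_3-T_1).$$

*Proof.* The case $i=1$ follows from (R2). By (R5), $T_3F=T_3UF=UT_1F=qF$ and $FT_3=FUT_1U^{-1}=qF$.

Relation (R5) can be rewritten as
$$T_1^{-1}T_2^{-1}F=T_3^{-1}T_2^{-1}F,\qquad FT_2T_3=FT_2T_1.$$
Since $T_3^{-1}-T_1^{-1}=T_3-T_1$, these are two of the four displayed identities. The other two follow because $T_2-T_2^{-1}$ is a scalar and $T_3-T_1$ kills $F$ on both sides. ∎

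Let $\varepsilon=E/\delta$, an idempotent, and let $A=\varepsilon B\varepsilon$.

**Lemma 5.**

* (a) *$B$ has an anti-automorphism fixing $E$ and every $T_i$.*
* (b) *$A$ is generated by $K\varepsilon$ and $F$, and is a quotient of $B_{n-2}$.*
* (c) *For $n\ge4$ we have $BFB\subseteq H_{n-1}EB$.*

*Proof.* (a) All relations except (R5) are visibly preserved by reversing words. The reverse of $U$ is $U^*=T_2^{-1}T_1^{-1}T_3T_2$. With $k=T_1^{-1}T_3\in K$ we have $U-U^*=\xi(kT_2-T_2k)$. So $EU^*E=EUE=F$ by (R3). Lemma 4 gives $U^*F=F=FU^*$, which is the reverse of (R5).

(b) By (2), (R1) and (R3),
$$EHE\subseteq KE+KFK.\tag{6}$$
The algebra $A$ is spanned by products $\varepsilon h_1\varepsilon h_2\cdots h_r\varepsilon$ with $h_i\in H$. It is therefore generated by $K\varepsilon$ and $F$. For $n\le3$ this gives $A=\Bbbk\varepsilon$.

Let $n\ge4$. Since $T_1\varepsilon=q\varepsilon$, it suffices to check that
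$$1\mapsto\varepsilon,\qquad T_i\mapsto T_{i+2}\varepsilon,\qquad E\mapsto F/\delta$$
respects the relations of $B_{n-2}$. The Hecke relations and (R4) are clear, and (R2) is part of Lemma 4. For (R1), we have $F^2=\delta EUF=\delta^2F$.

For (R3), Lemma 4 and the braid relations give
$$UT_4F=T_2T_3T_4T_1^{-1}T_2^{-1}F=T_2T_3T_4T_3^{-1}T_2^{-1}F=T_4^{-1}T_3^{-1}T_2T_3T_4F.$$
Hence
$$FT_4F=\delta EUT_4F=\delta\,T_4^{-1}T_3^{-1}(ET_2E)T_3T_4UE=\delta zF.$$

For (R5), we must show that $U'G=G=GU'$, where $G=FU'F$. Since $U'$ commutes with $E$, we have $G=\delta EUU'F=\delta FU'UE$. By (5) and (R5),
$$U'G=\delta EU'UU'F=\delta EUU'UF=G,$$
$$GU'=\delta FU'UU'E=\delta FUU'UE=G.$$

(c) By (6) and $F=\varepsilon F$, we have $EHF\subseteq HFB$. So $HFB$ is a two-sided ideal, and it equals $BFB$. The usual coset decomposition is
$$H=\sum_{j=1}^nH_{n-1}\,T_{n-1}T_{n-2}\cdots T_j,$$
with an empty product for $j=n$. It thus suffices to show that $T_{n-1}\cdots T_jF\in H_{n-1}EB$ for each $j$.

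For $j\ge3$ this follows from (R4). For $j\le2$, Lemma 4 shows that this element is a scalar multiple of
$$(T_{n-1}\cdots T_4)T_3T_2F=(T_{n-1}\cdots T_4)T_1T_2F=T_1T_2(T_{n-1}\cdots T_4)F.$$
The last expression lies in $H_3EB\subseteq H_{n-1}EB$. ∎

## 5. Contents of strips

Substituting $t=1-a$, the condition on $z$ in the theorem says that $z^2\ne q^{2-2t}$ for all $t$ in
$$C_n=\{t\in\mathbb Z:\ 3-n\le t\le2n-3,\text{ and }t\le n-3\text{ if }t\text{ is even}\}.$$
These sets increase with $n$.

**Lemma 6.** *Every strip has $c(\lambda/\mu)\in C_n$. Conversely, every $t\in C_n\setminus\{1\}$ equals $c(\lambda/\mu)$ for some strip, unless $(n,t)=(4,0)$.*

*Proof.* Let a strip have boxes $(i,j)$ and $(k,l)$, so that $t=c(\lambda/\mu)=(j+l)-(i+k)$. The distinct columns $j$ and $l$ of $\lambda$ contain at least $i$ and $k$ boxes. So $i+k\le n$ and $j+l\ge3$, which gives $t\ge3-n$. If $i\ne k$, the same argument for rows gives $t\le n-3$. If $i=k$, the boxes are adjacent, so $t$ is odd and $t\le(n-2)+(n-1)$.

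For the converse, use the following strips.

| $t$ | range | $\lambda$ | $\mu$ |
|---|---|---|---|
| $2m-3$ | $3\le m\le n$ | $(m,1^{n-m})$ | $(m-2,1^{n-m})$ |
| $m$ | $2\le m\le n-3$ | $(m+1,2,1^{n-m-3})$ | $(m,1^{n-m-2})$ |
| $-1$ | $n\ge4$ | $(n-2,2)$ | $(n-2)$ |
| $0$ | $n=2m+1\ge3$ | $(m+1,1^m)$ | $(m,1^{m-1})$ |
| $0$ | $n=2m+2\ge6$ | $(m+1,2,1^{m-1})$ | $(m,2,1^{m-2})$ |

Transposing the diagrams in the second line gives the remaining values $3-n\le t\le-2$. ∎

## 6. Proof of the theorem

Clearly 2 implies 1.

### 1 implies 3

If $B$ is semisimple, so is its quotient $H$. Hence $e>n$.

Suppose that $z^2=q^{2-2t}$ with $t\in C_n$. Then $t\ne1$, because $z^2\neq1$. If $(n,t)\ne(4,0)$, Lemma 6 and Proposition 3 give a $B$-module that is not semisimple, a contradiction.

If $(n,t)=(4,0)$, the same argument shows that $B_3$ is not semisimple, since $0\in C_3$. But $B_3$ is a quotient of $B_4$: send $T_3$ to $T_1$ and fix $T_1,T_2,E$. This sends $U$ to $1$, so all relations are respected. Again we have a contradiction.

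### 3 implies 2

We use induction on $n$. Condition 3 for $n$ implies it for all smaller values $\geq 2$, and $B_0=B_1=\Bbbk$. So $B_{n-1}$ and $B_{n-2}$ are finite-dimensional and split semisimple. By Lemma 5(b), so is $A$. In particular, $B=H+HAH$ is finite-dimensional.

**Step 1: if $V$ is a minimal left ideal of $A$, then $M=BV$ is a simple $B$-module.**

Note that $EM=\varepsilon M=AV=V$.

*Suppose $FM=0$.* By Lemma 5(b), $V$ is a simple $K$-module. Since $T_1$ acts on it as $q$, we may identify it with some $V_\mu$. The identities (4) hold in $M$, by (R1), (R3), $FM=0$ and $v=\varepsilon v$. By (2) and Lemma 2, it follows that
$$Ehv=\Phi(h)v\qquad(h\in H,\ v\in V).$$
So $h\otimes v\mapsto hv$ is a $B$-module map $\Delta(\mu)\to M$. It is onto, because its image contains $V$. By Lemma 6 and Proposition 3, $\Delta(\mu)$ is simple. Hence so is $M$.

*Suppose $FM\ne0$.* Then $n\ge4$. Since $0\neq FM\subseteq V$ and $V$ is simple over $A$, we have $M=BFM$. Lemma 5(c) gives $M=H_{n-1}EM$. Regard $M$ as a $B_{n-1}$-module through the natural homomorphism $B_{n-1}\to B$. It is then semisimple and generated by $EM$.

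Let $N\ne0$ be a $B$-submodule of $M$. Lemma 1, applied over $B_{n-1}$, gives $\varepsilon N\ne0$. As $\varepsilon N$ is an $A$-submodule of $V$, it equals $V$. Hence $N=M$.

**Step 2: the radical $R$ of $B$ is zero.**

The algebra $A$ is the sum of its minimal left ideals. By Step 1, $B\varepsilon=BA$ is a semisimple $B$-module. Hence so is the ideal
$$I=BEB=\sum_{b\in B}B\varepsilon b,$$
which is generated by $EI$ as a left module.

The radical kills semisimple modules, so $RE=0$. The anti-automorphism of Lemma 5(a) preserves $R$, so $ER=0$. Also $R\subseteq I$, because $B/I\cong H$ is semisimple. Lemma 1, applied to $I$, now gives $R=0$.

**Step 3: $B$ is split.**

Let $L$ be a simple $B$-module. If $EL=0$, then $L$ is a simple $H$-module, so $\operatorname{End}_B(L)=\Bbbk$ by (H2). Otherwise $\varepsilon L$ is a simple $A$-module that generates $L$. Restriction then embeds $\operatorname{End}_B(L)$ in $\operatorname{End}_A(\varepsilon L)=\Bbbk$.

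This completes the induction and the proof of the theorem. ∎
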